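\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate,1]{(a)}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Fl}{\mathrm{Fl}}

\begin{document}
\title[The Hodge index theorem for Schur classes]{The Hodge index theorem for Schur classes\\ in arbitrary characteristic}
\author{Claude}
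\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Schur classes of ample vector bundles satisfy the Hodge index theorem on every projective variety over an algebraically closed field of any characteristic. For smooth complex varieties, this is a theorem of Ross and Toma. The result extends to products of derived Schur classes of twisted bundles. No standard conjecture is assumed. We first deduce an index inequality with a loss of a factor $4$ from the hard Lefschetz theorem for a semismall map, and then remove the loss by passing to high powers of the variety. As applications, we obtain Lorentzian polynomials and log-concave sequences of Chern numbers from nef vector bundles in all characteristics.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a projective variety of dimension $d\ge 2$ over an algebraically closed field $k$, and let $h$ be an ample class. According to the Hodge index theorem, the form
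\[(\alpha,\beta)\mapsto \int_X\alpha\,\beta\, h^{d-2}\]
on the space $N^1(X)_\R$ of numerical classes of divisors has signature $(1,\rho-1)$, where $\rho$ is the Picard number. This is true in every characteristic \cite{Gro}. So is the theorem of Fulton and Lazarsfeld \cite{FL} that the Schur classes $s_\lambda(E)$ of an ample vector bundle $E$ are numerically positive. Ross and Toma \cite{RT1} discovered a theorem that joins the two: on a smooth complex variety, the Hodge index theorem remains true when $h^{d-2}$ is replaced by a Schur class. Their proof depends on Hodge theory.

Here we prove that this theorem holds over every algebraically closed field. For a polynomial $\Gamma$ of degree $d-2$ in Chern classes, we write
\[(\alpha\cdot\beta)_\Gamma=\int_X\alpha\,\beta\,\Gamma,\qquad \alpha,\beta\in N^1(X)_\R.\]

\begin{theorem}\label{t.main}
Let $X$ be a projective variety of dimension $d\ge2$ over $k$, let $E$ be an ample vector bundle of rank $e$ on $X$, and let $h\in N^1(X)_\R$ be ample. Let $\Gamma=s_\lambda(E)$, where $\lambda$ is a partition of $d-2$ with $\lambda_1\le e$.
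\begin{enumerate}
\item (Hard Lefschetz) The map $N^1(X)_\R\to N_1(X)_\R$, $\alpha\mapsto\alpha\,\Gamma\cap[X]$, is an isomorphism.
\item (Lefschetz decomposition) We have $(h\cdot h)_\Gamma>0$. Hence $N^1(X)_\R=\R h\oplus h^\perp$, where $h^\perp$ is the orthogonal complement of $h$ for $(-\cdot-)_\Gamma$.
\item (Hodge index theorem) The form $(-\cdot-)_\Gamma$ is negative definite on $h^\perp$.
\end{enumerate}
\end{theorem}

\begin{remark}\leavevmode
\begin{enumerate}
\item For $k=\C$ and $X$ smooth, this follows from \cite[Theorem 1.1]{RT1}, which is a statement on all of $H^{1,1}(X,\R)$. Lu and Zheng \cite{LZ} extended that statement to $H^{p,q}(X)$ when $H^{p-2,q-2}(X)=0$. Only divisor classes are considered in the present paper.
\item Part (b) is a case of \cite[Theorem I]{FL}.
\item If $E$ or one of its Frobenius pullbacks is globally generated, then $\Gamma$ is proportional to the class of an irreducible degeneracy locus, and the semidefinite version of (c) reduces to the case of surfaces. Ample bundles in characteristic $p$ need not have this property \cite{Gie}. For general ample bundles in characteristic $p$, as far as we know, (a) and (c) were open already for $c_2(E)$ with $E$ of rank $2$ on a smooth fourfold.
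\end{enumerate}
\end{remark}

In the language of Khovanskii--Teissier inequalities, the theorem reads as follows.

\begin{cor}\label{c.KT}
In the situation of Theorem \ref{t.main}, every $\alpha\in N^1(X)_\R$ satisfies
\[\Bigl(\int_X\alpha\, h\, s_\lambda(E)\Bigr)^2\ge\int_X\alpha^2s_\lambda(E)\cdot\int_Xh^2s_\lambda(E),\]
with equality exactly when $\alpha\in\R h$.
\end{cor}

Our proof applies to a larger family of classes. For a polynomial $g(x_1,\dots,x_n)$, let $g^{[j]}$ denote the coefficient of $t^j$ in $g(x_1+t,\dots,x_n+t)$. The classes $s_\lambda^{[j]}(E)$ are the derived Schur classes of \cite{RT1}. By a \emph{Schur product} in $\R$-twisted vector bundles $E_1,\dots,E_m$ of ranks $e_1,\dots,e_m$, we mean a class
\begin{equation}\label{e.product}
\Gamma=s_{\lambda^1}^{[j_1]}(E_1)\dotsm s_{\lambda^m}^{[j_m]}(E_m),\qquad (\lambda^i)_1\le e_i,\quad 0\le j_i\le|\lambda^i|.
\end{equation}
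Its degree is $\sum_i(|\lambda^i|-j_i)$. A divisor class $\xi=s_{(1)}(\cO_X\langle\xi\rangle)$ is allowed as a factor.

\begin{theorem}\label{t.product}
Theorem \ref{t.main} holds for every Schur product $\Gamma$ of degree $d-2$ in ample $\R$-twisted vector bundles.
\end{theorem}

\begin{theorem}\label{t.sum}
Let $X$, $E$ and $\lambda$ be as in Theorem \ref{t.main}, with $E$ allowed to be $\R$-twisted, and let $\xi\in N^1(X)_\R$ be ample. Suppose that $\sum_{i=0}^na_iy^i=\prod_{j=1}^n(1+t_jy)$ with $t_1,\dots,t_n\ge0$. Then Theorem \ref{t.main} holds for
\[\Gamma=\sum_{i=0}^na_i\,\xi^i\,s_\lambda^{[i]}(E).\]
\end{theorem}

On smooth complex varieties, these two theorems are contained in \cite[Section 5 and Theorem 1.5]{LZ}, and the semidefinite version of the second goes back to \cite[Theorem 9.3]{RT2}.

For nef bundles we obtain Lorentzian polynomials in the sense of Br\"and\'en and Huh \cite{BH}, and hence inequalities between Chern numbers.

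\begin{theorem}\label{t.Lor}
Let $X$ be a projective variety of dimension $d$ over $k$, let $\Gamma$ be a Schur product of degree $d-n$ in nef $\R$-twisted vector bundles, where $n\ge0$, and let $\xi_1,\dots,\xi_s\in N^1(X)_\R$ be nef. Then the polynomial
\[f(y_1,\dots,y_s)=\frac1{n!}\int_X\Gamma\,(y_1\xi_1+\dots+y_s\xi_s)^n\]
is Lorentzian.
\end{theorem}

\begin{cor}\label{c.logconcave}
Let $E$ and $F$ be nef $\R$-twisted vector bundles on a projective variety $X$ of dimension $d$ over $k$, and let $\xi$ be a nef class. Let $\lambda$ and $\mu$ be partitions with $n=|\lambda|+|\mu|-d\ge0$. Then
\[i\mapsto\int_Xc_i(E)\,\xi^{d-i}\quad(0\le i\le d)\qquad\text{and}\qquad i\mapsto\int_Xs_\lambda^{[i]}(E)\,s_\mu^{[n-i]}(F)\quad(0\le i\le n)\]
are log-concave sequences of nonnegative numbers.
\end{cor}

The complex case of the corollary is due to Ross and Toma (\cite{RT1} and \cite[Theorem 10.5]{RT2}). For the complex case of Theorem \ref{t.Lor}, see \cite[Section 6]{LZ}.

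Let us explain the difficulty in characteristic $p$. The hard Lefschetz theorem is available by the work of Deligne \cite{Del2}. By an argument of Bloch and Gieseker \cite{BG}, it implies that multiplication by $c_{d-2}(E)$ is injective on $H^2(X,\Q_\ell)$ when $X$ is smooth and $E$ is ample of rank $d-2$. Over $\C$, one concludes that the signature stays constant as $E$ is twisted by larger and larger multiples of $h$, and one computes it in the limit. In characteristic $p$, a signature is only defined on $N^1(X)_\R$. There, nondegeneracy means that the $1$-cycle $\alpha\,c_{d-2}(E)$ is \emph{numerically} nonzero for $\alpha\neq0$. It is not known that numerical and homological equivalence agree for $1$-cycles, so the continuity argument breaks down.

We use no deformation of the form. Instead, we find a numerical condition on $X$ that forces an identity in the cohomology of $X\times X$. If two ample classes satisfy $x_1^2=x_2^2=2x_1x_2$ with respect to $c_{d-2}(E)$, then the K\"unneth formula alone produces a divisor class on $X\times X$ that is killed by a certain top Chern class. The corresponding bundle is not ample, but the associated contraction is semismall, and this suffices for a contradiction. The outcome is the index inequality up to a factor $4$. We then apply this weak inequality to $\PP^1$-bundles over $X^N\times\PP^2\times\PP^2$ and let $N$ tend to infinity. Removing a constant by taking powers of a variety is a familiar device, used for instance in \cite[Section 7]{Del1}. Finally, nondegeneracy follows from semidefiniteness on the blow-ups of $X$ along curves.

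Section \ref{s.top} collects the facts on top Chern classes that we need, including the variant of the Bloch--Gieseker theorem on $X\times X$. Section \ref{s.index} proves the index inequality for top Chern classes of nef bundles. Section \ref{s.Schur} passes to Schur classes, treats the case of equality, and completes the proofs of the results stated above.

\subsection*{Convention}
A variety is an integral separated scheme of finite type over $k$. The group $N^1(X)$ consists of Cartier divisors modulo numerical equivalence, and $N_1(X)_\R$ is the dual of $N^1(X)_\R$. The projective bundle $\PP(E)$ parametrizes quotients of rank one. Schur classes are normalized by $s_\lambda=\det(c_{\lambda_i+j-i})$. Thus $s_{(i)}=c_i$, and, as a polynomial in the Chern roots, $s_\lambda$ is the usual Schur polynomial of the conjugate partition. We write $H^*$ for \'etale cohomology with coefficients in $\Q_\ell$, where $\ell$ is a prime invertible in $k$, and we fix an isomorphism $\Q_\ell(1)\simeq\Q_\ell$. The zero polynomial counts as Lorentzian.

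\section{Top Chern classes}\label{s.top}

In this section, we recall the nonnegativity of top Chern classes of nef bundles, and we prove the only cohomological statement used in the paper (Proposition \ref{p.BG}).

\subsection{Twists and positivity}

An $\R$-twisted vector bundle $E\langle\delta\rangle$ consists of a vector bundle $E$ and a class $\delta\in N^1(X)_\R$. Its Chern roots are those of $E$, each increased by $\delta$. It is called ample (resp.\ nef) if the sum of $c_1(\cO_{\PP(E)}(1))$ and the pullback of $\delta$ is ample (resp.\ nef). Vector bundles are untwisted unless we say otherwise.

We use the following standard facts, which hold in all characteristics (see \cite{Har} and \cite[Chapter 6]{Laz}). Direct sums, quotients and pullbacks of nef bundles are nef. The pullback of an ample bundle by a finite morphism is ample. The twist of a nef bundle by a nef (resp.\ ample) class is nef (resp.\ ample).

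\begin{lemma}\label{l.cover}
Let $X$ be a projective variety.
\begin{enumerate}
\item Given $\delta_1,\dots,\delta_m\in N^1(X)_\Q$, there is a finite surjective morphism $\phi\colon X'\to X$ of varieties such that each $\phi^*\delta_i$ is the class of a line bundle.
\item Suppose that $X$ is smooth, and let $h\in N^1(X)$. For infinitely many integers $q>0$, there is a finite surjective morphism $\phi\colon X'\to X$ from a smooth variety such that $\phi^*h/q$ is the class of a line bundle.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) This is the covering construction of \cite{BG}. It suffices to divide one very ample class by an integer $q$. Embed $X$ in $\PP^n$ by this class, take the preimage of $X$ under the $q$-th power map on the coordinates, and choose a reduced irreducible component dominating $X$.

(b) In characteristic $0$, see \cite[Theorem 4.1.10]{Laz}. In characteristic $p$, let $q$ be a power of $p$ and let $\phi$ be the $k$-linear Frobenius morphism $X^{(1/q)}\to X$.
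\end{proof}

\begin{prop}[Bloch--Gieseker, Fulton--Lazarsfeld]\label{p.pos}
Let $X$ be a projective variety of dimension $r+n$, let $E$ be a nef vector bundle of rank $r$, and let $\xi_1,\dots,\xi_n\in N^1(X)_\R$ be nef. Then
\[\int_Xc_r(E)\,\xi_1\dotsm\xi_n\ge0.\]
\end{prop}

\begin{proof}
By \cite[Theorem I]{FL}, the top Chern class of an ample bundle whose rank equals the dimension of the variety has positive degree, in any characteristic. By continuity and homogeneity, we may assume that the $\xi_i$ are classes of ample line bundles. Adding these line bundles to $E$, we reduce to $n=0$. If $\delta$ is a rational ample class, then $\int_Xc_r(E\langle\delta\rangle)>0$ by the quoted theorem and Lemma \ref{l.cover}(a). Now let $\delta$ tend to $0$.
\end{proof}

\subsection{A Bloch--Gieseker theorem on the square}

A morphism $f\colon P\to S$ is \emph{semismall} if $\dim(P\times_SP)\le\dim P$.

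\begin{theorem}[Beilinson--Bernstein--Deligne--Gabber]\label{t.HL}
Let $P$ be a smooth projective variety of dimension $n$ over $k$, let $f\colon P\to\PP^M$ be a semismall morphism, and let $\zeta=c_1(f^*\cO(1))$. Then $\zeta^i\colon H^{n-i}(P)\to H^{n+i}(P)$ is an isomorphism for every $i\ge0$.
\end{theorem}

Indeed, by spreading out and smooth proper base change, one may assume that $f$ is defined over a finite field. The complex $Rf_*\Q_\ell[n]$ is perverse because $f$ is semismall, and it is pure by \cite{Del2}. The statement is then the hard Lefschetz theorem for pure perverse sheaves \cite[Th\'eor\`eme 5.4.10]{BBD}, applied to the map from $\PP^M$ to a point. See \cite{dCM} for a detailed study over $\C$.

\begin{prop}\label{p.BG}
Let $X$ be a smooth projective variety of dimension $r+2$, and let $E$ be an ample vector bundle of rank $r$ on $X$. Let $L_1$ and $L_2$ be ample line bundles on $X\times X$. Then multiplication by
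\[\pr_1^*c_r(E)\cdot\pr_2^*c_r(E)\cdot c_1(L_1)\cdot c_1(L_2)\]
is injective on $H^2(X\times X)$.
\end{prop}

\begin{proof}
As in \cite[Corollary 3.4]{LZ}, we regard the product as the top Chern class of a direct sum, namely
\[\cE=\pr_1^*E\oplus\pr_2^*E\oplus L_1\oplus L_2.\]
This bundle has rank $e=2r+2$, and $P=\PP(\cE)$ has dimension $4r+5=2e+1$. Let $\zeta=c_1(\cO_P(1))$.

Choose $m>0$ such that $\cO_{\PP(E)}(m)$, $L_1^m$ and $L_2^m$ are globally generated. A point of $P$ is given by a nonzero linear form on a fiber of $\cE$. This form is nonzero on one of the four summands, so some global section of the $m$-th symmetric power of that summand does not vanish at the point. Thus $\cO_P(m)$ is globally generated and defines a morphism $f\colon P\to\PP^M$.

We claim that $f$ is semismall. Let $C\to P$ be a nonconstant morphism from a smooth projective curve that is contracted by $f$. Then $\cE|_C$ has a quotient line bundle $\cO_P(1)|_C$ of degree $0$, and every summand of $\cE|_C$ that is ample maps to zero in this quotient. The map $C\to X\times X$ is nonconstant, so $L_1$ and $L_2$ map to zero. If the $i$-th projection $C\to X$ is nonconstant, then $\pr_i^*E$ also maps to zero. Hence exactly one projection is nonconstant. If it is the second one, then $C$ maps into
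\[P_1=\PP(\pr_1^*E)=\PP(E)\times X.\]
Since $\zeta|_{P_1}$ is the pullback of an ample class on $\PP(E)$, the image of $C$ lies in $\{z\}\times X$ for some $z\in\PP(E)$. The other case is symmetric, with $P_2=\PP(\pr_2^*E)$. It follows that the fibers of $f$ are finite outside $f(P_1)\cup f(P_2)$, which has dimension at most $\dim\PP(E)\le 2r+1$, and that all fibers have dimension at most $r+2$. The claim follows from the equality
\[(2r+1)+2(r+2)=\dim P.\]

The rest is the argument of \cite[Proposition 1.3]{BG}. Let $\xi\in H^2(X\times X)$ satisfy $\xi\,c_e(\cE)=0$, and put
\[\eta=\sum_{i=0}^{e-1}(-1)^ic_i(\cE)\,\zeta^{e-1-i}.\]
The defining relation of the Chern classes is $\zeta\eta=(-1)^{e-1}c_e(\cE)$. Thus $\zeta$ kills $\xi\eta\in H^{2e}(P)$. Theorem \ref{t.HL} with $i=1$ gives $\xi\eta=0$. Since $1,\zeta,\dots,\zeta^{e-1}$ is a basis of $H^*(P)$ over $H^*(X\times X)$, we get $\xi=0$.
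\end{proof}

\section{The index inequality for top Chern classes}\label{s.index}

In this section, we prove the index inequality for the top Chern class of a nef bundle (Theorem \ref{t.top}). Throughout, $X$ is a projective variety of dimension $r+2$ and $E$ is a vector bundle of rank $r$ on $X$. We write
\[(\alpha\cdot\beta)_E=\int_X\alpha\,\beta\,c_r(E).\]

\subsection{A weak inequality}

\begin{lemma}\label{l.forbidden}
Suppose that $X$ is smooth and $E$ is ample. There are no ample classes $x_1,x_2\in N^1(X)_\Q$ such that
\[(x_1\cdot x_1)_E=(x_2\cdot x_2)_E=2(x_1\cdot x_2)_E\neq0.\]
\end{lemma}

\begin{proof}
Suppose that such classes exist. After multiplying both by the same integer, we may assume that they are first Chern classes of line bundles. Put
\[a=(x_1\cdot x_1)_E,\qquad b=(x_2\cdot x_2)_E,\qquad c=(x_1\cdot x_2)_E.\]
Let $\gamma=c_r(E)\in H^{2r}(X)$, and let $\omega$ be the class of a point. Since $X$ is connected, $H^{2r+4}(X)=\Q_\ell\,\omega$, and so $\gamma x_ix_j=(x_i\cdot x_j)_E\,\omega$. The product of $\gamma$ with three divisor classes is zero.

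The classes $l_i=x_i\otimes1+1\otimes x_i\in H^2(X\times X)$ are first Chern classes of ample line bundles. Expanding, we find
\begin{align*}
(\gamma\otimes\gamma)\,l_1^2l_2&=\omega\otimes\gamma(2cx_1+ax_2)+\gamma(2cx_1+ax_2)\otimes\omega,\\
(\gamma\otimes\gamma)\,l_1l_2^2&=\omega\otimes\gamma(bx_1+2cx_2)+\gamma(bx_1+2cx_2)\otimes\omega.
\end{align*}
Since $a=b=2c$, the right-hand sides agree. Thus $(\gamma\otimes\gamma)\,l_1l_2\,(l_1-l_2)=0$ in $H^*(X\times X)$. Proposition \ref{p.BG} gives $l_1=l_2$, and therefore $x_1=x_2$ in $H^2(X)$. Then $a=c$, which contradicts $a=2c\ne0$.
\end{proof}

The lemma excludes an exact equality between rational classes, so the intermediate value theorem is not enough to turn it into an inequality. In the next proof, a factor $\PP^1$ supplies parameters on which the intersection numbers depend linearly.

\begin{prop}\label{p.weak}
Suppose that $E$ is nef. For all nef classes $x_1,x_2\in N^1(X)_\R$, we have
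\[(x_1\cdot x_1)_E\,(x_2\cdot x_2)_E\le4\,(x_1\cdot x_2)_E^2.\]
\end{prop}

\begin{proof}
Define $a$, $b$, $c$ as in the preceding proof. They are nonnegative by Proposition \ref{p.pos}. Suppose that $ab>4c^2$. This condition is stable under small perturbations and under pullback by generically finite surjective morphisms. By de Jong's theorem \cite[Theorem 4.1]{dJ}, we may assume that $X$ is smooth and projective. We may also assume that $x_1$ and $x_2$ are rational and ample. Next, replace $E$ by $E\langle h/q\rangle$, with $h\in N^1(X)$ ample and $q$ large, and pull back by a morphism as in Lemma \ref{l.cover}(b). In this way we may assume in addition that $E$ is an ample vector bundle.

Put $p_1=a+c$ and $p_2=b+c$. For real numbers $u_1$ and $u_2$, put
\begin{equation}\label{e.abc}
a'=a+2u_1p_1,\qquad b'=b+2u_2p_2,\qquad c'=c+u_1p_2+u_2p_1.
\end{equation}
The equations $a'=b'=2c'$ form the linear system
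\begin{equation}\label{e.system}
2(p_2-p_1)u_1+2p_1u_2=a-2c,\qquad 2p_2u_1+2(p_1-p_2)u_2=b-2c.
\end{equation}
If $a=b$, then $a>2c$, the system is nonsingular, and its solution is $u_1=u_2=(a-2c)/(2p_1)>0$. In general, the case $a=b$ is reached by multiplying $x_2$ by $\sqrt{a/b}$. We multiply $x_2$ instead by a rational number close to $\sqrt{a/b}$. Then \eqref{e.system} has rational coefficients and, by continuity, a unique solution $(u_1,u_2)$, which lies in $\Q_{>0}^2$.

On $X\times\PP^1$, let $\theta$ be the class of $X\times\{0\}$. The classes
\[y_1=x_1+u_1\theta,\qquad y_2=x_2+u_2\theta,\qquad l=x_1+x_2+\theta\]
are rational and ample. Choose $m\ge\dim X$ such that $m(x_1+x_2)$ is the class of a very ample line bundle $M$, and let $Y$ be a general member of $|M\boxtimes\cO(m)|$. By Bertini's theorem, $Y$ is a smooth variety of dimension $r+2$. Containing a given fiber $\{x\}\times\PP^1$ imposes $m+1>\dim X$ conditions on the linear system, so $Y\to X$ is finite. Hence the pullback $E_Y$ of $E$ to $Y$ is ample. Since $\theta^2=0$, we have
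\[(y_i\cdot y_j)_{E_Y}=m\int_{X\times\PP^1}y_i\,y_j\,l\,c_r(E)=m\bigl((x_i\cdot x_j)_E+u_ip_j+u_jp_i\bigr).\]
By \eqref{e.abc}, these numbers are $ma'$, $mb'$ and $mc'$. We have $a'=b'=2c'>0$, contrary to Lemma \ref{l.forbidden}.
\end{proof}

\subsection{Removing the constant}

\begin{lemma}\label{l.moments}
Suppose that $E$ is nef, and let $A,B\in N^1(X)_\R$ be nef. Put $D_t=(1-t)A+tB$ and $v(t)=(D_t\cdot D_t)_E$. For every integer $N\ge1$, we have
\begin{equation}\label{e.moments}
\int_0^1t^2v(t)^N\,dt\cdot\int_0^1(1-t)^2v(t)^N\,dt\le16\Bigl(\int_0^1t(1-t)v(t)^N\,dt\Bigr)^2.
\end{equation}
\end{lemma}

\begin{proof}
Both sides are continuous in $(A,B)$ and homogeneous of the same degree. We may therefore assume that $A$ and $B$ are classes of ample line bundles. Let $T=X^N\times\PP^2\times\PP^2$, and let $h_1$ and $h_2$ be the hyperplane classes of the last two factors. Let $L_A$ and $L_B$ be line bundles on $T$ with the nef classes
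\[l_A=\sum_{\nu=1}^N\pr_\nu^*A+h_1,\qquad l_B=\sum_{\nu=1}^N\pr_\nu^*B+h_2.\]
Let $\pi\colon W=\PP(L_A\oplus L_B)\to T$ be the projection, and let $\zeta=c_1(\cO_W(1))$. The vector bundle
\[\cE=\bigoplus_{\nu=1}^N\pi^*\pr_\nu^*E\oplus\cO_W(1)^{\oplus(2N+3)}\]
is nef. Its rank is $N(r+2)+3=\dim W-2$.

For every $n\ge0$, the projective bundle formula and the beta integral give
\[\pi_*\zeta^{n+1}=\sum_{j=0}^nl_A^{n-j}l_B^j=(n+1)\int_0^1\bigl((1-t)l_A+t\,l_B\bigr)^n\,dt.\]
We take $n=2N+2$. Note that
\[(1-t)l_A+t\,l_B=\sum_{\nu=1}^N\pr_\nu^*D_t+(1-t)h_1+th_2.\]
Let $i+j=2$. When the $n$-th power of this class is integrated against $h_1^ih_2^j\prod_\nu\pr_\nu^*c_r(E)$, only the monomial $h_1^jh_2^i\prod_\nu\pr_\nu^*D_t^2$ contributes. Therefore
\[\int_Wh_1^i\,h_2^j\,c_{\mathrm{top}}(\cE)=\frac{(2N+3)!}{2^N\,i!\,j!}\int_0^1t^i(1-t)^jv(t)^N\,dt.\]
The inequality \eqref{e.moments} is now Proposition \ref{p.weak} for the bundle $\cE$ and the nef classes $h_1$ and $h_2$ on $W$.
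\end{proof}

\begin{theorem}\label{t.top}
Suppose that $E$ is nef. For every nef class $h$ and every $\alpha\in N^1(X)_\R$, we have
\[(\alpha\cdot\alpha)_E\,(h\cdot h)_E\le(\alpha\cdot h)_E^2.\]
\end{theorem}

\begin{proof}
We first prove that
\begin{equation}\label{e.nefpair}
(A\cdot A)_E\,(B\cdot B)_E\le(A\cdot B)_E^2
\end{equation}
for nef classes $A$ and $B$. All three numbers are nonnegative by Proposition \ref{p.pos}. If \eqref{e.nefpair} fails, then after rescaling we have $(A\cdot A)_E=(B\cdot B)_E=1$ and $c=(A\cdot B)_E\in[0,1)$. In the notation of Lemma \ref{l.moments},
\[v(t)=1-2(1-c)\,t(1-t).\]
This function is positive on $[0,1]$, is invariant under $t\mapsto1-t$, and attains its maximum only at $0$ and $1$. Hence, as $N\to\infty$, the probability measure proportional to $v(t)^Ndt$ converges weakly to the measure with mass $1/2$ at each endpoint. Divide \eqref{e.moments} by $(\int_0^1v(t)^Ndt)^2$. The left-hand side tends to $1/4$ and the right-hand side tends to $0$. This contradiction proves \eqref{e.nefpair}.

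For the theorem, we may assume by continuity that $h$ is ample. Then $h+\epsilon\alpha$ is ample for small $\epsilon>0$. For $A=h+\epsilon\alpha$ and $B=h$, the difference of the two sides of \eqref{e.nefpair} is $\epsilon^2\bigl((\alpha\cdot h)_E^2-(\alpha\cdot\alpha)_E(h\cdot h)_E\bigr)$, which is thus nonnegative.
\end{proof}

\section{Schur classes}\label{s.Schur}

In this section, we extend Theorem \ref{t.top} to Schur products of nef bundles (Proposition \ref{p.nef}). We then show that such an inequality is automatically strict for ample bundles (Proposition \ref{p.strict}), and we deduce the results of the introduction.

\subsection{Nef bundles}

\begin{defn}
Let $X$ be a projective variety. A symmetric bilinear form on $N^1(X)_\R$ has the \emph{weak index property} if it is nonnegative on pairs of nef classes and satisfies $(\alpha\cdot\alpha)(h\cdot h)\le(\alpha\cdot h)^2$ for every nef $h$ and every $\alpha$.
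\end{defn}

This property is preserved by limits and by positive multiples. If $\phi\colon Z\to X$ is a morphism of projective varieties, then it is also preserved by composition with $\phi^*\colon N^1(X)_\R\to N^1(Z)_\R$.

To reduce Schur classes to top Chern classes, we work on flag bundles, as Demailly, Peternell and Schneider do in \cite[Section 2]{DPS}.

\begin{lemma}\label{l.flag}
Let $\Gamma$ be a Schur product in nef vector bundles on a projective variety $X$. There are a projective variety $Z$, a morphism $\phi\colon Z\to X$, and a nef vector bundle $\cE$ on $Z$ of rank $\dim Z-\dim X+\deg\Gamma$, such that
\[\phi_*\bigl(c_{\mathrm{top}}(\cE)\cap[Z]\bigr)=\Gamma\cap[X].\]
\end{lemma}

\begin{proof}
Let $\Gamma$ be as in \eqref{e.product}. By the definition of the derived classes, $\Gamma$ is the pushforward of $\prod_is_{\lambda^i}(E_i\boxtimes\cO_{\PP^{j_i}}(1))$ from $X\times\prod_i\PP^{j_i}$. We may thus assume that all $j_i$ are zero.

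Consider one factor $s_\lambda(E)$, with $E$ of rank $e$. Let $\pi\colon\Fl(E)\to X$ be the bundle of complete flags, with universal quotients
\[\pi^*E=Q_e\twoheadrightarrow Q_{e-1}\twoheadrightarrow\dots\twoheadrightarrow Q_1\twoheadrightarrow Q_0=0.\]
The bundles $Q_i$ are nef. Let $x_i=c_1(\ker(Q_i\to Q_{i-1}))$, so that $c_i(Q_i)=x_1\dotsm x_i$. Let $\mu=(\mu_1,\dots,\mu_e)$ be the conjugate of $\lambda$. The Gysin formula for flag bundles \cite[Section 4.1]{FP} states that
\[\pi_*\bigl(x_1^{\mu_1+e-1}x_2^{\mu_2+e-2}\dotsm x_e^{\mu_e}\bigr)=s_\lambda(E).\]
The monomial on the left is the top Chern class of the nef bundle
\[\bigoplus_{i=1}^{e-1}Q_i^{\oplus(\mu_i-\mu_{i+1}+1)}\oplus Q_e^{\oplus\mu_e}.\]
For several factors, let $Z=\Fl(E_1)\times_X\dots\times_X\Fl(E_m)$ and let $\cE$ be the direct sum of the pullbacks of these bundles.
\end{proof}

\begin{prop}\label{p.nef}
Let $\Gamma$ be a Schur product in nef $\R$-twisted vector bundles on a projective variety $X$ of dimension $d$.
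\begin{enumerate}
\item If $\deg\Gamma=d$, then $\int_X\Gamma\ge0$.
\item If $\deg\Gamma=d-2$, then $(-\cdot-)_\Gamma$ has the weak index property.
\end{enumerate}
\end{prop}

Part (a) is due to Fulton and Lazarsfeld \cite{FL}.

\begin{proof}
Adding small ample classes to the twists and passing to the limit, we reduce to rational twists. By Lemma \ref{l.cover}(a), we may then assume that the bundles are untwisted. By Lemma \ref{l.flag} and the projection formula, the assertions follow from Proposition \ref{p.pos} and Theorem \ref{t.top}, applied to $Z$ and $\cE$.
\end{proof}

\subsection{Nondegeneracy}

Let $g$ be a real homogeneous polynomial in $m$ groups of $e_1,\dots,e_m$ variables, symmetric in each group. For $\R$-twisted bundles $E_1,\dots,E_m$ of ranks $e_1,\dots,e_m$, let $g(E_1,\dots,E_m)$ be its value at their Chern roots.

\begin{prop}\label{p.strict}
Let $g$ be as above, of degree $d-2$, and assume that $\kappa=g(1,\dots,1)$ is positive. Assume that, on every projective variety of dimension $d$ over $k$, the form defined by $g(E_1,\dots,E_m)$ has the weak index property for all nef $\R$-twisted $E_i$. Then the three assertions of Theorem \ref{t.main} hold for $\Gamma=g(E_1,\dots,E_m)$ whenever the $E_i$ are ample.
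\end{prop}

The idea of the proof is to spend a small part of the ampleness along a subvariety. It is related to the lower bounds for intersection numbers in \cite{FL2}.

\begin{proof}
Let $E_1,\dots,E_m$ and $h$ be ample on $X$. Let $V\subset X$ be a closed subvariety of dimension $z\in\{0,1\}$. Let $\pi\colon\tilde X\to X$ be the blow-up along $V$, and let $D$ be the exceptional Cartier divisor. By \cite[Corollary 4.2.2 and Section 4.3]{Ful}, we have
\begin{equation}\label{e.Segre}
\pi_*\bigl((-D)^j\cap[\tilde X]\bigr)=\begin{cases}0&\text{if }0<j<d-z,\\-e_V[V]&\text{if }j=d-z,\end{cases}
\end{equation}
where $e_V\ge1$ is the multiplicity of $X$ along $V$.

Choose $\eta\in(0,1)$ such that all $E_i\langle-\eta h\rangle$ are ample. Since $-D$ is $\pi$-ample, there is an $\epsilon>0$ such that $\eta\,\pi^*h-\epsilon D$ is ample. Then $\pi^*h-\epsilon D$ and the twisted bundles $\tilde E_i=(\pi^*E_i)\langle-\epsilon D\rangle$ are ample. By assumption, the class
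\[\tilde\Gamma=g(\tilde E_1,\dots,\tilde E_m)=\sum_{j=0}^{d-2}(-\epsilon D)^j\,\pi^*g^{[j]}(E_1,\dots,E_m)\]
defines a form with the weak index property on $N^1(\tilde X)_\R$. Note that $g^{[d-2]}=\kappa$.

First let $V$ be a point. By \eqref{e.Segre},
\[0\le\int_{\tilde X}(\pi^*h-\epsilon D)^2\,\tilde\Gamma=(h\cdot h)_\Gamma-\kappa\,e_V\,\epsilon^d.\]
This proves (b). The weak index property on $X$ now shows that $(-\cdot-)_\Gamma$ is negative semidefinite on $h^\perp$.

Next let $V$ be a curve. For $\alpha,\beta\in N^1(X)_\R$, the formula \eqref{e.Segre} gives
\begin{equation}\label{e.blowup}
(\pi^*\alpha\cdot\pi^*\beta)_{\tilde\Gamma}=(\alpha\cdot\beta)_\Gamma,\qquad(\pi^*\alpha\cdot D)_{\tilde\Gamma}=\kappa\,e_V\,\epsilon^{d-2}\int_V\alpha.
\end{equation}
In particular, $\pi^*h$ has positive square for $\tilde\Gamma$, and $(-\cdot-)_{\tilde\Gamma}$ is negative semidefinite on $(\pi^*h)^\perp$. Suppose that $\alpha\in h^\perp$ satisfies $(\alpha\cdot\alpha)_\Gamma=0$. Then $\pi^*\alpha$ is an isotropic vector in $(\pi^*h)^\perp$. By semidefiniteness it is orthogonal to $(\pi^*h)^\perp$. Since it is also orthogonal to $\pi^*h$, it is orthogonal to all of $N^1(\tilde X)_\R$, and in particular to $D$. By \eqref{e.blowup}, $\int_V\alpha=0$. This holds for every curve $V\subset X$, so $\alpha=0$. This proves (c).

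By (b) and (c), the form $(-\cdot-)_\Gamma$ is nondegenerate, which is (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.product}]
For $\lambda_1\le e$ and $0\le j\le|\lambda|$, homogeneity gives
\begin{equation}\label{e.ones}
s_\lambda^{[j]}(1,\dots,1)=\binom{|\lambda|}{j}s_\lambda(1,\dots,1)>0,
\end{equation}
where there are $e$ variables. By Proposition \ref{p.nef}(b), the polynomial defining $\Gamma$ therefore satisfies the assumptions of Proposition \ref{p.strict}.
\end{proof}

Theorem \ref{t.main} is the case of a single factor with $j_1=0$. Corollary \ref{c.KT} follows by decomposing $\alpha$ according to $N^1(X)_\R=\R h\oplus h^\perp$.

\begin{proof}[Proof of Theorem \ref{t.sum}]
We apply Proposition \ref{p.strict} to $g(x_1,\dots,x_e;y)=\sum_ia_iy^is_\lambda^{[i]}(x_1,\dots,x_e)$ and the twisted bundles $E$ and $\cO_X\langle\xi\rangle$. We have $g(1,\dots,1)>0$ by \eqref{e.ones}. It remains to check the weak index property when $E$ and $\xi$ are nef. As in \cite[Section 6.3]{LZ}, we use a product of projective lines. Let $\theta_1,\dots,\theta_n$ be the classes on $X\times(\PP^1)^n$ pulled back from a point on each factor $\PP^1$, and let $\delta=\sum_jt_j\theta_j$. The class
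\[\Gamma'=s_\lambda(E\langle\delta\rangle)\,(\xi+\theta_1+\dots+\theta_n)^n\]
is a Schur product of degree $d+n-2$ in nef $\R$-twisted bundles. We have
\[s_\lambda(E\langle\delta\rangle)=\sum_{S\subseteq\{1,\dots,n\}}|S|!\,s_\lambda^{[|S|]}(E)\prod_{j\in S}t_j\theta_j,\]
and the coefficient of $\prod_{j\notin S}\theta_j$ in $(\xi+\theta_1+\dots+\theta_n)^n$ is $n!\,\xi^{|S|}/|S|!$. Hence the pushforward of $\Gamma'$ to $X$ is $n!\,\Gamma$. We conclude by Proposition \ref{p.nef}(b).
\end{proof}

\subsection{Log-concavity}

We use two facts from \cite[Section 2]{BH}. Lorentzian polynomials of a given degree form a closed set. A homogeneous polynomial of degree $n\ge2$, in which every monomial of degree $n$ has a positive coefficient, is Lorentzian if the Hessian of each of its partial derivatives of order $n-2$ has exactly one positive eigenvalue. In degrees $0$ and $1$, a polynomial is Lorentzian if its coefficients are nonnegative.

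\begin{proof}[Proof of Theorem \ref{t.Lor}]
For $n\le1$, this is Proposition \ref{p.nef}(a). Let $n\ge2$. By closedness, we may assume that the twisted bundles and the classes $\xi_i$ are ample. For a multi-index $\nu$ with $|\nu|=n-2$, let $\Gamma_\nu=\Gamma\,\xi_1^{\nu_1}\dotsm\xi_s^{\nu_s}$. The Hessian of $\partial^\nu f$ is the matrix with entries $(\xi_i\cdot\xi_j)_{\Gamma_\nu}$. By Theorem \ref{t.product}, its diagonal entries are positive and it has exactly one positive eigenvalue. By the weak index property, the other entries are positive as well. So all coefficients of $f$ are positive, and $f$ is Lorentzian.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c.logconcave}]
Each term of either sequence is zero or is the degree of a Schur product, so it is nonnegative by Proposition \ref{p.nef}(a).

Let $b_i=\int_Xc_i(E)\xi^{d-i}$, and let $e$ be the rank of $E$. In proving $b_{i-1}b_{i+1}\le b_i^2$ for $0<i<d$, we may assume $i<e$. On $X\times\PP^{e-i+1}$, with hyperplane class $\theta$, consider $\Gamma=c_e(E\langle\theta\rangle)\,\xi^{d-i-1}$. Then
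\[(\xi\cdot\xi)_\Gamma=b_{i-1},\qquad(\xi\cdot\theta)_\Gamma=b_i,\qquad(\theta\cdot\theta)_\Gamma=b_{i+1},\]
and Proposition \ref{p.nef}(b) gives the inequality.

Now let $b_i=\int_Xs_\lambda^{[i]}(E)s_\mu^{[n-i]}(F)$ and $0<i<n$. We may assume that $\lambda_1$ and $\mu_1$ do not exceed the ranks of $E$ and $F$, respectively, since otherwise the sequence is zero. On $X\times\PP^{i+1}\times\PP^{n-i+1}$, with hyperplane classes $\theta_1$ and $\theta_2$, consider $\Gamma=s_\lambda(E\langle\theta_1\rangle)\,s_\mu(F\langle\theta_2\rangle)$. Then
\[(\theta_1\cdot\theta_1)_\Gamma=b_{i-1},\qquad(\theta_1\cdot\theta_2)_\Gamma=b_i,\qquad(\theta_2\cdot\theta_2)_\Gamma=b_{i+1},\]
and Proposition \ref{p.nef}(b) applies again.
\end{proof}

\end{document}
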